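\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\Sinf}{\Sigma_\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
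\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Shafarevich Theorem for Polarized Systems]{A Shafarevich Theorem for Polarized Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Shafarevich theorem for polarized endomorphisms of smooth projective varieties of any dimension. For given dimension and degrees there is an integer $k$ with the following property. Over any number field, and for any finite set $S$ of places, there are only finitely many isomorphism classes of polarized dynamical systems $(X,L,f)$ such that, outside $S$, the map $f^k$ has good reduction and its critical strata acquire no new intersections. No points are marked and no maps are excluded. The statement applies to all endomorphisms of $\PP^N$ of degree at least two. It also contains Faltings' finiteness theorem for abelian varieties, which is one ingredient of the proof. Over function fields of characteristic zero we obtain a Szpiro inequality for endomorphisms of $\PP^N$.
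\end{abstract}

\keywords{arithmetic dynamics, Shafarevich theorem, polarized endomorphism, good reduction, unit equation}
\subjclass[2020]{37P55, 37P45, 14G25, 11G35}

\maketitle

\section{Introduction}

\subsection{Polarized dynamical systems}

Let $K$ be a field of characteristic zero. Endomorphisms of projective space and multiplication maps on abelian varieties are both instances of the following notion.

\begin{defn}
A \emph{polarized dynamical system} over $K$, or simply a \emph{system}, is a triple $(X,L,f)$. Here $X$ is a smooth, projective, geometrically connected variety over $K$, $L$ is an ample line bundle, and $f:X\to X$ is a morphism with $f^*L\cong L^{q}$ for an integer $q\geq 2$. The \emph{type} of the system is $(N,q,\ell)$, where $N=\dim X$ and $\ell=c_1(L)^N$. An \emph{isomorphism} of systems is an isomorphism of varieties that respects the maps and the classes of the line bundles.
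\end{defn}

The map $f$ is finite and flat of degree $q^N$. Its iterates are written $f^k$.

\subsection{Models and reduction}

Let $K$ be a number field, or the function field of a curve over an algebraically closed field of characteristic zero. Let $v$ be a non-archimedean place, with completion $K_v$ and valuation ring $\mathfrak o_v$.

\begin{defn}
A system $(X,L,g)$ has \emph{good reduction} at $v$ if it extends to a smooth projective $\mathfrak o_v$-scheme with an ample line bundle and an endomorphism. Given such a model and a closed subset $Z\subset X_{\overline{K}_v}$, we write $\red(Z)$ for the set of reductions of the points of $Z$. It is a closed subset of the geometric special fiber, of the same dimension as $Z$.
\end{defn}

Good reduction alone gives no finiteness, as monic polynomials with integer coefficients show. On $\PP^1$, Szpiro--Tucker \cite{ST} and Szpiro--West \cite{SW} obtain finiteness by forbidding collisions among ramification and branch points. In higher dimension we replace these points by the strata of the ramification.

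\begin{defn}
Let $g$ be a finite surjective endomorphism of a smooth variety $X$ over an algebraically closed field. Let $e_g(x)$ be the multiplicity of $x$ in its fiber, and let $R_m(g)=\{x: e_g(x)\geq m\}$ be the higher ramification loci, as in \cite{GL}. Denote by $\Sigma(g)$ the smallest family of irreducible closed subsets of $X$ such that
\begin{enumerate}
\item the irreducible components of each $R_m(g)$, $m\geq1$, belong to $\Sigma(g)$;
\item if $Z,Z'\in\Sigma(g)$, then the components of $Z\cap Z'$ and of $g^{-1}(g(Z))$ belong to $\Sigma(g)$.
\end{enumerate}
We call its members the \emph{critical strata} of $g$.
\end{defn}

There are finitely many critical strata (Lemma \ref{lem:strata}).

\begin{defn}
A system $(X,L,g)$ has \emph{stratified good reduction}, abbreviated \emph{S.G.R.}, at $v$ if it has a model with good reduction in which
\begin{equation}\label{eq:SGR}
\red(Z)\cap\red(Z')=\red(Z\cap Z')\qquad\text{for all }Z,Z'\in\Sigma(g).
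\end{equation}
\end{defn}

Every system has S.G.R.\ at all but finitely many places. The condition is set-theoretic: the strata may be singular, and their singularities may worsen on reduction. On $\PP^1$ it says that the points lying over the branch points remain distinct. When the residue characteristic exceeds $\deg g$, this follows by the Riemann--Hurwitz formula from the differential good reduction of \cite{SW}.

\subsection{Main result}

For a number field $K$ and a finite set $S$ of places containing the archimedean ones, let $\Sh_k(N,q,\ell;K,S)$ be the set of $K$-isomorphism classes of systems $(X,L,f)$ of type $(N,q,\ell)$ such that $f^k$ has S.G.R.\ outside $S$.

\begin{thm}\label{thm:Main}
For every type $(N,q,\ell)$ there is an integer $k_0$ such that the set $\Sh_k(N,q,\ell;K,S)$ is finite for all $k\geq k_0$, all number fields $K$ and all finite sets $S$.
\end{thm}

The variety $X$ is allowed to vary, and $k_0$ depends on neither $K$ nor $S$. The case of projective space reads as follows.

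\begin{cor}\label{cor:PN}
For $N\geq1$ and $d\geq2$ there is an integer $k$ such that, for all $K$ and $S$, only finitely many $\PGL_{N+1}(K)$-conjugacy classes of morphisms $f:\PP^N_K\to\PP^N_K$ of algebraic degree $d$ have the property that $f^k$ has S.G.R.\ outside $S$.
\end{cor}

The passage to an iterate cannot be avoided: Corollary \ref{cor:PN} is false for $k\leq N+1$ (Example \ref{ex:sharp}). We do not compute $k_0$, and the proof does not bound heights over number fields. Over function fields it does. Fix a closed embedding in affine space of the moduli space $M_d^N$ of endomorphisms of $\PP^N$ (see \cite{PST, Levy}), and let $h_M$ be the associated height.

\begin{thm}\label{thm:Szpiro}
For $N\geq1$ and $d\geq 2$ there are constants $k$ and $c$ with the following property. Let $K$ be the function field of a curve of genus $g_K$ over an algebraically closed field of characteristic zero. If $f:\PP^N_K\to\PP^N_K$ has algebraic degree $d$ and $f^k$ has S.G.R.\ outside $S$, then
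\[
h_M(f)\leq c\,(g_K+\#S).
\]
\end{thm}

\begin{rem}
Here is an outline of the proof. To the critical strata we attach numbers, the \emph{critical cross-ratios}, which S.G.R.\ forces to be $S$-units. We have no explicit substitute for the relation $\lambda+(1-\lambda)=1$ between cross-ratios on a line, so we show indirectly that enough additive relations exist. If they did not, the field of moduli of some family would carry a nonzero derivation $\delta$ with every cross-ratio as an eigenvector. A density theorem for the strata (Theorem \ref{thm:density}) lets us lift $\delta$ to a rational derivation of $X$ that is tangent to almost all precritical divisors. Provided that a certain Albanese variety is constant, this forces the family to be trivial in the direction $\delta$ (Theorem \ref{thm:rigidity}). The $S$-unit theorem then controls the cross-ratios, and Faltings' theorem controls the Albanese variety.
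\end{rem}

\subsection{Relation to earlier work}

Szpiro and Tucker \cite{ST} proved finiteness for rational maps up to independent changes of coordinates on source and target. Finiteness up to conjugacy was obtained in certain families by Petsche \cite{Petsche} and Petsche--Stout \cite{PS}. Szpiro and West \cite{SW} proved it for all rational maps over a number field with at least three critical points, and their theorem needs no iterate. Silverman \cite{Silverman} extended this to maps of $\PP^1$ with a marked portrait. Theorem \ref{thm:Main} adds nothing essential when $N=1$.

In higher dimension, Stout \cite{Stout} proved finiteness among the twists of one endomorphism of $\PP^N$. The closest result to ours is that of Juul, Krieger, Looper and Mavraki \cite{JKLM}. They mark a finite set $Y\subset\PP^N$ that lies on no hypersurface of degree $2d$, and require $Y\cup f(Y)$ to stay in general linear position modulo all primes outside $S$. The map is then recovered by interpolation. Critical strata satisfy no such general position hypothesis, and even those of all the iterates need not include a Zariski dense set of points. We know of no earlier Shafarevich theorem in terms of ramification for endomorphisms of $\PP^2$.

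Several tools below are borrowed. The use of derivations in Mordell--Lang problems goes back to Manin and Buium \cite{Buium}, and the reduction to minimal linear relations is as in Laurent \cite{Laurent}. Lemma \ref{lem:Ax} combines the residue argument of Jouanolou \cite{Jouanolou} with the application of Ax's theorem to atypical intersections made by Zilber, by Bombieri--Masser--Zannier \cite{BMZ} and by Kirby \cite{Kirby}.

\subsection{Relation to Faltings' theorem for abelian varieties}

Faltings \cite{Faltings} proved that over $K$ there are finitely many polarized abelian varieties of given dimension and degree with good reduction outside $S$. A polarization $\lambda$ of an abelian variety $A$ gives a symmetric ample bundle $L$, the pullback of the Poincar\'e bundle by $(1,\lambda)$. Then $(A,L,[2])$ is a system with $q=4$. The only critical stratum of $[2^k]$ is $A$, so S.G.R.\ is the same as good reduction. Thus Theorem \ref{thm:Main} contains Faltings' theorem in every dimension, just as the theorems of \cite{ST,SW} contain the case of elliptic curves. In \cite{JKLM} the authors ask about such a link for their own theorem. We do not obtain a new proof of Faltings' theorem, since we use it. It is not needed for Corollary \ref{cor:PN}.

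\section{Critical Strata and Cross-Ratios}\label{s:strata}

In this section the ground field is algebraically closed of characteristic zero. A finite surjective endomorphism $g$ of a smooth variety is flat. Hence, for $Z$ irreducible, each component of $g^{-1}(Z)$ maps onto $Z$. If $Z$ is a component of a closed set $C$, then the components of $g^{-1}(Z)$ are components of $g^{-1}(C)$.

\begin{lem}\label{lem:strata}
Let $g,h$ be finite surjective endomorphisms of a smooth variety. Then $\Sigma(g)$ is finite, $\Sigma(g)\subset\Sigma(h\circ g)$, and the components of $g^{-1}(Z)$ belong to $\Sigma(h\circ g)$ for each $Z\in\Sigma(h)$.
\end{lem}

\begin{proof}
Every stratum is a component of $g^{-1}(g(Z))$, where $Z$ is a component either of some $R_m(g)$ or of the intersection of two strata of larger dimension. Finiteness follows by descending induction on the dimension.

We have $e_{h\circ g}=e_g\cdot(e_h\circ g)$, and both factors are positive and upper semicontinuous. Let $Z$ be a component of the set where one given factor is at least $m$. On any larger irreducible set that factor has smaller generic value, and so does the product. Hence $Z$ is a component of some $R_{m'}(h\circ g)$. This proves the two remaining assertions for the generators of $\Sigma(g)$ and $\Sigma(h)$. They pass to components of intersections by the remarks before the lemma. They pass to the other operation because the components of $g^{-1}g(Z)$ are among those of $(hg)^{-1}hg(Z)$, and because $g^{-1}h^{-1}h(Z)=(hg)^{-1}hg(Z')$ for any component $Z'$ of $g^{-1}(Z)$.
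\end{proof}

Now fix a system $(X,L,f)$. Let $\Sinf$ be the family of irreducible closed subsets $Z$ such that, for some $n$ and $k$, all components of $f^{-n}(Z)$ belong to $\Sigma(f^k)$.

\begin{lem}\label{lem:closure}
If $Z,Z'\in\Sinf$, then $\Sinf$ contains $f(Z)$ and the components of $f^{-1}(Z)$ and of $Z\cap Z'$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:strata} the pair $(n,k)$ in the definition may be replaced by $(n+1,k+1)$ or by $(n,k+1)$. This handles preimages and intersections. For the image, take $k>n$ and a component $Z_n$ of $f^{-n}(Z)$. The components of $f^{-n-1}(f(Z))$ are among those of $f^{-k}(f^k(Z_n))$.
\end{proof}

\begin{defn}
Let $u$ be a nonzero rational function on $X$ whose divisor has all its components in $\Sigma(f^k)$. Let $Z,Z'\in\Sigma(f^k)$ be strata that are not contained in the support of $\dv u$, and on each of which $u$ is constant. The number $u(Z)/u(Z')$ is called a \emph{critical cross-ratio} of $f^k$.
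\end{defn}

On $\PP^1$ the choice $u=(z-a)/(z-b)$ gives the classical cross-ratio. If we allow members of $\Sinf$ in the definition, we still get a critical cross-ratio of some iterate: replace $u$ by $u\circ f^n$, and $Z,Z'$ by components of their preimages.

\begin{ex}\label{ex:sharp}
Consider the endomorphisms of $\PP^N$ given in affine coordinates by
\[
f_c(x_1,\dots,x_N)=(x_2^d,\dots,x_N^d,\,x_1^d+c).
\]
The coordinates of $f_c^{N+1}$ are $(x_i^{d^i}+c)^{d^{N+1-i}}$ for $2\leq i\leq N$, and $(x_1^d+c)^{d^N}+c$. Rescaling $x_i$ by $c^{1/d^i}$ shows that $f_c^{N+1}=\alpha\circ f_1^{N+1}\circ\beta$ with $\alpha,\beta$ affine. If $c$ is an $S$-unit, then $\alpha$ and $\beta$ are invertible over the algebraic $S$-integers. So for $S$ large enough, $f_c^k$ has S.G.R.\ outside $S$ for every $S$-unit $c$ and every $k\leq N+1$. These maps fill infinitely many conjugacy classes. Indeed, the morphism $c\mapsto[f_c]\in M_d^N$ is non-constant, because $f_0$ is postcritically finite and $f_1$ is not.
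\end{ex}

\section{Logarithmic Derivations}\label{s:log}

In Sections \ref{s:log}--\ref{s:rigidity} the ground field is $\CC$, and ``almost all'' means all but finitely many. In this section $Y$ is a normal projective variety with an ample bundle $L$ and an endomorphism $h$ satisfying $h^*L\cong L^q$, $q\geq2$.

Let $\delta$ be a derivation of the abstract field $\CC$. Let $\mcT=\mcT_Y$ be the sheaf of derivations $\theta$ of $\mcO_Y$ whose restriction to $\CC$ has the form $\sigma(\theta)\delta$, with $\sigma(\theta)$ a regular function. If $\delta=0$ we put $\sigma=0$, and $\mcT$ is the tangent sheaf $T_Y$. Under a finite surjective morphism $\pi:Y'\to Y$ of normal varieties, a rational section $\theta$ of $\mcT_Y$ has a unique lift $\pi^\sharp\theta$, characterized by $(\pi^\sharp\theta)(\pi^*a)=\pi^*(\theta a)$.

A rational section $\theta$ is \emph{logarithmic} along a prime divisor $D$ if it preserves the local ring $\mcO_{Y,D}$ and its maximal ideal. Let $x$ be any nonzero element of that ideal, and let $y_2,\dots,y_n$ lift a transcendence basis of the residue field. Then $\theta$ is logarithmic if and only if its coordinates
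\begin{equation}\label{eq:coords}
\bigl(\theta x/x,\ \theta y_2,\dots,\theta y_n,\ \sigma(\theta)\bigr)
\end{equation}
lie in $\mcO_{Y,D}$. The pullbacks of $x$ and the $y_i$ give such coordinates along any divisor $D'\subset Y'$ over $D$. Consequently $\pi^\sharp$ takes a basis of the logarithmic derivations along $D$ to a basis of those along $D'$.

For a set $\mcD$ of prime divisors, let $V_\delta(\mcD)$ be the $\CC(Y)$-vector space of rational sections of $\mcT$ that are logarithmic along almost all $D\in\mcD$. When $\delta=0$ we write $V(\mcD)$.

\begin{lem}\label{lem:sheaf}
Suppose that $\mcD$ contains the divisors along which $h$ ramifies, that it contains the components of $h^{-1}(D)$ for all $D\in\mcD$, and that it contains $h(D)$ for almost all $D\in\mcD$. Then there is a reflexive subsheaf $E\subset\mcT$ with generic fiber $V_\delta(\mcD)$, whose sections are logarithmic along every $D\in\mcD$, and such that $h^\sharp$ induces an isomorphism $h^*E\to E$ in codimension one.
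\end{lem}

\begin{proof}
Put $V=V_\delta(\mcD)$. The hypotheses give $h^\sharp V\subset V$, so $h^\sharp V$ spans $V$ by a count of dimensions. Call a prime divisor $D$ \emph{transverse} if some element of $V$ is regular but not logarithmic along $D$. Multiplying or dividing by a uniformizer, we see that this happens exactly when some logarithmic element of $V$ has coordinates \eqref{eq:coords} congruent to $(1,0,\dots,0)$ modulo the maximal ideal. This is a linear condition over the residue field. Hence $D'$ is transverse if and only if $h(D')$ is.

The set $\Delta$ of transverse members of $\mcD$ is finite. Indeed, along almost all $D\in\mcD$ a fixed basis of $V$ is logarithmic and generates the regular elements of $V$. The divisors over $\Delta$ belong to $\Delta$ and are at least as numerous, so $D'\in\Delta$ if and only if $h(D')\in\Delta$.

Let $E$ be the sheaf of sections of $\mcT$ that lie in $V$ and are logarithmic along $\Delta$. If $D'\in\mcD$, then the stalks of $E$ at $D'$ and at $h(D')$ both consist of the logarithmic elements of $V$. If $D'\notin\mcD$, then both consist of the regular elements of $V$, and $h$ is unramified along $D'$. In either case $h^*E\to E$ is an isomorphism at $D'$.
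\end{proof}

\begin{lem}\label{lem:semistable}
Let $E$ be a reflexive sheaf on $Y$ with $h^*E\cong E$ in codimension one. Then $E$ is slope semistable of degree zero. Moreover $\dim\Hom(\pi^*E,\mcO_{Y'})\leq\rk E$ for every finite surjective $\pi:Y'\to Y$ with $Y'$ normal.
\end{lem}

\begin{proof}
Pullback by $h$ multiplies slopes by $q$, and the slopes of subsheaves of $E$ are bounded above. This gives the first claim. In characteristic zero, semistability is preserved by finite pullback between normal varieties \cite[Lemma 3.2.2]{HL}. So the dual $F$ of $\pi^*E$ is semistable of degree zero. Take a maximal set $s_1,\dots,s_a$ of generically independent global sections of $F$. The saturation of their span has degree at most zero, so $s_1\wedge\dots\wedge s_a$ vanishes on no divisor. Every global section is therefore a combination of the $s_i$ with regular, hence constant, coefficients.
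\end{proof}

Let $(X,L,f)$ be a system. An \emph{$f$-sheaf} is a coherent sheaf $G$ on $X$ with an isomorphism $f^*G\to G$. As $f$ is flat, the $f$-sheaves form an abelian category. Flat pullback preserves reflexivity, so when $(Y,h)=(X,f)$ the sheaf $E$ of Lemma \ref{lem:sheaf} is an $f$-sheaf.

\begin{lem}\label{lem:flat}
Every $f$-sheaf is locally free, and is an iterated extension of unitary flat bundles.
\end{lem}

\begin{proof}
Pullback by $f$ multiplies the degree of a cycle of codimension $i$ by $q^i$. So no nonempty proper closed subscheme equals its own preimage. The Fitting ideals of an $f$-sheaf $G$ are thus $0$ or $\mcO_X$, and $G$ is locally free. For the same reason $\mathrm{ch}_i(G)\cdot c_1(L)^{N-i}=0$ for $i>0$. By Lemma \ref{lem:semistable}, $G$ is semistable. A semistable bundle for which these numbers vanish when $i=1,2$ is an iterated extension of stable bundles with vanishing Chern classes \cite[Theorem 2]{Simpson}. Such stable bundles are unitary flat by the Donaldson--Uhlenbeck--Yau theorem.
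\end{proof}

\section{Density of Critical Strata}\label{s:density}

We first give a criterion for $V(\mcD)$ to be large. Let $Y$ be smooth and projective, and let $I$ be a finite set of prime divisors with union $|I|$. Denote by $\Theta_I$ the space of logarithmic $1$-forms on $Y\setminus|I|$. Locally on $Y$ such a form is $\sum a_D\,dx_D/x_D$ plus a regular form, where $x_D$ is an equation of $D$ and $a_D\in\CC$. The residue vectors $(a_D)$ that occur are those with $\sum a_D[D]=0$ in $H^2(Y,\CC)$. The quasi-Albanese morphism from $Y\setminus|I|$ to a semiabelian variety $G$ identifies $\Theta_I$ with the invariant forms on $G$. It also identifies the units on $Y\setminus|I|$, modulo constants, with the characters of $G$ (see \cite{Iitaka}).

\begin{lem}\label{lem:Ax}
Let $\mcD$ be a set of prime divisors on $Y$, and let $\Lambda$ be the group of rational functions with divisor supported on $\mcD$. Let $(Z_i,x_i)$ be a family of germs of $r$-dimensional complex submanifolds, $r>0$, whose base points $x_i$ are Zariski dense. Suppose that there is an integer $s$ with the following property: for each finite $I\subset\mcD$ there is a dense Zariski open $U_I\subset Y\setminus|I|$ such that
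\[
\dim\bigl(\Theta_I|_{Z_i}\bigr)\leq s\qquad\text{whenever }x_i\in U_I.
\]
Then $V(\mcD)$ contains a subspace $V_1$ of dimension at least $r$ that kills a subgroup of finite corank in $\Lambda$.
\end{lem}

\begin{proof}
Choose an ultrafilter $\mcU$ on the index set such that every dense Zariski open set contains $x_i$ for most $i$, where ``most'' refers to $\mcU$. Let $\Theta=\bigcup_I\Theta_I$, and let $\Theta'$ be the subspace of forms whose restriction to $Z_i$ is zero for most $i$.

Fix $I$, with quasi-Albanese morphism $a:Y\setminus|I|\to G$. For most $i$ we have $a|_{Z_i}=\exp(y_i)$, where $y_i$ takes values in an affine subspace of $\Lie G$ of dimension at most $s$. Let $\mathbb K$ be the ultraproduct of the fields of meromorphic functions of the germs. It carries $r$ commuting derivations, with field of constants $\CC^{\mcU}$. The germs define a $\mathbb K$-point $(y,a)$ of $\Lie G\times G$ that solves the exponential differential equation. Its transcendence degree over $\CC^\mcU$ is at most $s'=s+\dim Y$.

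By Ax's theorem for semiabelian varieties (\cite{Ax}, \cite[Theorem 3.8]{Kirby}), for any such solution the point $a$ lies in a translate, by a constant point, of a connected algebraic subgroup $H$ whose dimension is at most that transcendence degree. Like every algebraic subgroup of $G$, the group $H$ is defined over $\CC$. So $a(Z_i)$ lies in a coset of $H$ for most $i$. Thus $\Theta'$ contains the forms of $\Theta_I$ that vanish on $H$, including $du/u$ for each character $u$ trivial on $H$. Since $s'$ is independent of $I$, the space $\Theta'$ has codimension at most $s'$ in $\Theta$, and the group $\{u\in\Lambda: du/u\in\Theta'\}$ has corank at most $s'$.

Let $V_1$ be the space of rational vector fields annihilated by $\Theta'$. Finitely many generically independent forms in $\Theta'$ are independent at most $x_i$ and vanish on most $Z_i$. Hence $\dim V_1\geq r$. By the description of residue vectors, all but at most $s'+b_2(Y)$ divisors $D\in\mcD$ carry a nonzero residue of some $\omega\in\Theta'$. If $\theta\in V_1$ is regular along such a $D$, then $\omega(\theta)=0$ shows that $\theta x_D/x_D$ is regular. So $V_1\subset V(\mcD)$.
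\end{proof}

Now let $(X,L,f)$ be a system with ramification divisor $R$. For the rest of this section and the next, $\mcD$ is the set of components of the divisors $(f^j)^*R$, $j\geq0$, and $\Lambda$ is the group of rational functions with divisor supported on $\mcD$. Note that $\mcD\subset\Sinf$ and that $\mcD$ satisfies the hypotheses of Lemma \ref{lem:sheaf}.

\begin{thm}\label{thm:density}
There are a family $\mcZ\subset\Sinf$ with Zariski dense union and a subgroup $\Lambda_0\subset\Lambda$ containing $\CC^\times$ such that
\begin{enumerate}
\item each $u\in\Lambda_0$ is constant on each $Z\in\mcZ$ not contained in the support of $\dv u$;
\item almost every $D\in\mcD$ occurs in the divisor of some $u\in\Lambda_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V=V(\mcD)$, let $E\subset T_X$ be the $f$-sheaf of Lemma \ref{lem:sheaf}, and let $\Lambda_0$ consist of the functions in $\Lambda$ killed by $V$. Since $X\in\Sinf$, there is a least integer $r$ such that the $r$-dimensional members of $\Sinf$ have dense union. Let $\mcZ$ consist of those $r$-dimensional members that meet the open set where $E$ is a subbundle of $T_X$. The main point is to prove that $\dim V=r$.

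\medskip\noindent\emph{Step 1: $E$ is tangent to every member of $\Sinf$.}
Near a point $x$, the sheaf $E$ is generated by the fields $(f^k)^\sharp\theta$, where $\theta$ is a section of $E$ near $f^k(x)$. The map $f^k$ intertwines the local flows of $(f^k)^\sharp\theta$ and $\theta$, so the former flow preserves $e_{f^k}$. Hence $E$ is tangent to each $R_m(f^k)$. Tangency passes to components and intersections. By the same description of generators it passes to images and preimages under $f$. This proves the claim, and it follows that $\dim V\leq r$.

\medskip
In Steps 2--4 we assume $r>0$. Let $W\neq X$ be the closure of the union of the members of $\Sinf$ of dimension less than $r$. By Lemma \ref{lem:closure} and the openness of $f$, we have $f^{-1}(W)=W$. For $Z,C\in\Sinf$ with $\dim Z=r$ we also have
\begin{equation}\label{eq:dichotomy}
Z\subset C\qquad\text{or}\qquad Z\cap C\subset W.
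\end{equation}

\medskip\noindent\emph{Step 2: divisors on a periodic subvariety.}
Fix $Z\in\mcZ$ not contained in $W$. The closures of the sets $\bigcup_{m\geq n}f^m(Z)$ stabilize as $n$ grows, and $f$ permutes the components of the limit. Let $Y$ be one of these components, with period $p$. The varieties $f^m(Z)$ contained in $Y$ are dense in $Y$. The map $f^p$ lifts to a polarized endomorphism $h$ of the normalization $\widetilde Y$.

Let $Y_1$ be a component of $f^{-n}(Y)$ for some $n\geq0$, and let $\pi:\widetilde Y_1\to\widetilde Y$ be the induced map of normalizations. Let $D'$ be a prime divisor of $\widetilde Y_1$, with image $B$ in $X$. Call $D'$ \emph{plain} if every member of $\Sinf$ that contains $B$ contains $Y_1$. We claim:
\begin{enumerate}
\item[(i)] if $D'$ is plain, then $\pi$ is unramified along $D'$;
\item[(ii)] $D'$ is plain if and only if $\pi(D')$ is plain.
\end{enumerate}

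For (i), let $e$ be the value of $e_{f^n}$ at a general point $x\in B$. A component of $R_e(f^n)$ containing $B$ contains $Y_1$, so $e_{f^n}\geq e$ on $Y_1$. Near $x$ each fiber of $f^n$ has total multiplicity at most $e$. Thus $f^n|_{Y_1}$ is injective near $x$, and $\pi$ has ramification index one along $D'$.

For (ii), suppose first that $C\in\Sinf$ contains $f^n(B)$ but not $Y$. Then some component of $f^{-n}(C)$ contains $B$ but not $Y_1$. Conversely, suppose that $\pi(D')$ is plain, and let $C$ be minimal among the members of $\Sinf$ containing $B$. Then $f^n(C)\supset Y$, so $Y_1$ lies in a component $C'$ of $f^{-n}(f^n(C))$. A component of $C\cap C'$ contains $B$, so $C\subset C'$ by minimality. The dimensions are equal, hence $C=C'\supset Y_1$.

Let $\mcD_Y$ be the set of prime divisors of $\widetilde Y$ that are not plain. Taking $Y_1=Y$ and $n=p$ in (i) and (ii), we see that Lemma \ref{lem:sheaf} applies to $(\widetilde Y,h,\mcD_Y)$ with $\delta=0$. Let $E_Y$ be the resulting sheaf.

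\medskip\noindent\emph{Step 3: $\rk E_Y\geq r$.}
We apply Lemma \ref{lem:Ax} on a resolution of $\widetilde Y$, to the strict transforms of the divisors in $\mcD_Y$. The germs are those of the varieties $f^m(Z)\subset Y$, at all of their smooth points over which the resolution is isomorphic to $Y$. Given a finite $I\subset\mcD_Y$, choose for each $D\in I$ a member $C_D\in\Sinf$ containing the image of $D$ but not $Y$. Let $U_I$ be the complement of the preimages of the $C_D$.

Fix a resolution $Z_0\to Z$, and let $\partial$ be the sum of the prime divisors of $Z_0$ lying over $W$. If a germ of $f^m(Z)$ is based in $U_I$, then $f^m(Z)\cap C_D\subset W$ for all $D\in I$, by \eqref{eq:dichotomy}. The rational map from $Z_0$ to the resolution of $\widetilde Y$ induced by $f^m$ is defined in codimension one. The pullback of a form in $\Theta_I$ under this map has at most simple poles, and they lie on $\partial$ because $f^{-m}(W)=W$. So the hypothesis of Lemma \ref{lem:Ax} holds with $s=h^0(Z_0,\Omega^1_{Z_0}(\partial))$, which depends on neither $m$ nor $I$. Therefore $\rk E_Y=\dim V(\mcD_Y)\geq r$.

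\medskip\noindent\emph{Step 4: $\dim V=r$, and $\Lambda_0$ has finite corank in $\Lambda$.}
The space $V(\mcD_Y)$ is closed under brackets. It therefore defines a foliation of rank at least $r$ on $Y$, and by pullback on each $Y_1$ as in Step 2. Let $I\subset\mcD$ be finite with $Y_1\not\subset|I|$, and let $\omega\in\Theta_I$ be a logarithmic form on $X\setminus|I|$. We claim that contraction with $\omega$ defines a homomorphism $\pi^*E_Y\to\mcO_{\widetilde Y_1}$.

It suffices to check regularity along each prime divisor $D'$ of $\widetilde Y_1$. If $D'$ is not plain, then by (ii) the lifted sections of $E_Y$ are logarithmic along $D'$, so they pair regularly with $\omega$. If $D'$ is plain, then the lifted sections are regular by (i). In that case the image of $D'$ lies in no member of $I$, so $\omega$ is regular as well. This proves the claim.

By Lemma \ref{lem:semistable}, a subspace of $\Theta_I$ of codimension at most $N$ vanishes on the leaves in $Y_1$. Now let $Z$ and $Y_1$ vary, and take $r$-dimensional germs inside leaves, at all smooth points of $Y_1$ where the foliation is regular. Their base points are dense in $X$, since each $Z$ lies in one of the corresponding varieties $Y_1$. Lemma \ref{lem:Ax} applies on $X$ with $s=N$ and $U_I=X\setminus|I|$. It gives $V_1\subset V$ of dimension at least $r$, and $V_1=V$ by Step 1. This proves both assertions. They also hold when $r=0$, since then $V=0$.

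\medskip\noindent\emph{Step 5: conclusion.}
By Steps 1 and 4, $E$ spans the tangent space of each $Z\in\mcZ$ at a general point. This gives (1).

The operator $f^*$ on $\Pic X$ is killed by a nonzero polynomial $P\in\ZZ[t]$, as this is true on $\Pic^0X$ and on the N\'eron--Severi group. Write $P(f^*)R=\dv u$. Since $\Lambda_0$ has finite corank, there is a nonzero $Q=\sum Q_jt^j\in\ZZ[t]$ such that $w=\prod_j(u\circ f^j)^{Q_j}$ lies in $\Lambda_0$. Since $f^\sharp V$ spans $V$, all the functions $w\circ f^j$ lie in $\Lambda_0$.

Suppose that $D\in\mcD$ occurs in none of their divisors. Then the multiplicities of $D$ in $(f^j)^*R$, $j\geq0$, satisfy the linear recurrence with characteristic polynomial $PQ$. They are not all zero, so $D$ occurs in $(f^j)^*R$ for some $j<\deg PQ$. Only finitely many $D$ do so, which gives (2).
\end{proof}

\section{Rigidity}\label{s:rigidity}

We need three known facts about a complex system $(X,L,f)$.
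\begin{enumerate}
\item[(a)] The periodic points are Zariski dense, and there are finitely many of each period \cite{Fakhruddin}. In particular no nonzero global vector field $\theta$ satisfies $f^\sharp\theta=\theta$, since its flow would fix them all. Likewise the automorphism group of the system is finite.
\item[(b)] The eigenvalues of $f^*$ on $H^1(X,\CC)$ have absolute value $q^{1/2}$ \cite{Serre}.
\item[(c)] There is a connected finite \'etale cover $\pi:X'\to X$, to which $f$ lifts, whose Albanese morphism $\alpha:X'\to A$ is surjective with rationally connected general fiber. This is the smooth case of the structure theorem of Nakayama--Zhang \cite{NZ}, completed by \cite[Theorem 1.21]{GKP}; see also \cite{MZ}. By \cite[Theorem 5.2]{Kollar}, $\alpha$ induces an isomorphism of fundamental groups.
\end{enumerate}
For $X=\PP^N$ the variety $A$ is a point.

A derivation $\delta$ of $\CC$ gives a ring homomorphism $\CC\to\CC[\varepsilon]/(\varepsilon^2)$, $c\mapsto c+\varepsilon\,\delta c$. Base change along it is a first order deformation of $(X,L,f)$. We call the system \emph{$\delta$-trivial} if this deformation is trivial.

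\begin{thm}\label{thm:rigidity}
Let $\delta$ be a nonzero derivation of $\CC$. Suppose that $\delta\gamma/\gamma\in\QQ$ for every critical cross-ratio $\gamma$ of every iterate of $f$, and that $A$ can be defined over the field $\ker\delta$. Then $(X,L,f)$ is $\delta$-trivial.
\end{thm}

The hypothesis on cross-ratios enters only through the next proposition.

\begin{prop}\label{prop:derivation}
Under the hypotheses of Theorem \ref{thm:rigidity}, there is a derivation of $\CC(X)$ that extends $\delta$ and is logarithmic along almost all $D\in\mcD$.
\end{prop}

\begin{proof}
Take $\mcZ$ and $\Lambda_0$ from Theorem \ref{thm:density}. For $u\in\Lambda_0$ and $Z\in\mcZ$ not in the support of $\dv u$, put $a_Z(u)=\delta(u(Z))/u(Z)$. By hypothesis, if $a_Z(u)$ is rational for one such $Z$, then it is rational for all. The functions with this property form a subgroup $\Lambda_1$, which contains a scalar multiple of every element of $\Lambda_0$.

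Choose an ultrafilter $\mcU$ on $\mcZ$ such that, for each proper closed subset of $X$, most $Z$ are not contained in it. The maps $a_Z$ define a homomorphism $\Lambda_1\to\QQ^{\mcU}$. Compose it with a $\QQ$-linear retraction $\QQ^\mcU\to\QQ$ to obtain $a:\Lambda_1\to\QQ$. We claim that
\[
\xi\Bigl(\sum c_iu_i\Bigr)=\sum\bigl(\delta c_i+a(u_i)c_i\bigr)u_i\qquad(c_i\in\CC,\ u_i\in\Lambda_1)
\]
is well defined on the $\CC$-span of $\Lambda_1$ in $\CC(X)$.

It is enough to show that the right side vanishes when $\sum_{i=1}^nc_iu_i=0$ is a minimal linear relation. For $b\in\QQ$ let $B_b=\{c\in\CC:\delta c=bc\}$. The sum $B=\bigoplus_bB_b$ is direct and is a graded subring of $\CC$, in which $u_i(Z)$ is homogeneous of degree $a_Z(u_i)$. By density of $\mcZ$, the vectors $(u_i(Z))_i$ span the hyperplane $\sum c_ix_i=0$. By Cramer's rule we may rescale the relation so that every $c_i$ lies in $B$. Let $J_i\subset\QQ$ be the finite set of degrees occurring in $c_i$.

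For most $Z$, no proper nonempty subsum of $\sum c_iu_i(Z)$ vanishes. For such $Z$ the sets $J_i+a_Z(u_i)$ cannot be divided into two nonempty groups with disjoint unions. It follows that the differences $a_Z(u_i)-a_Z(u_1)$ lie in a finite set independent of $Z$. Hence they equal $a(u_i)-a(u_1)$ for most $Z$. Apply $\delta$ to the equation $\sum c_iu_i(Z)=0$, and add $a(u_1)-a_Z(u_1)$ times the same equation. We find that $\sum(\delta c_i+a(u_i)c_i)u_i$ vanishes on most $Z$, hence identically. This proves the claim.

The map $\xi$ is a derivation extending $\delta$. Extend it to $\CC(X)$. It is regular along almost all prime divisors. If it is regular along $D$, and $D$ occurs in $\dv u$ with $u\in\Lambda_1$, then the equation $\xi u/u=a(u)$ shows that it is logarithmic along $D$. Now use Theorem \ref{thm:density}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $E'\subset\mcT_X$ be the $f$-sheaf that Lemma \ref{lem:sheaf} attaches to $\mcD$ and $\delta$. By Proposition \ref{prop:derivation}, the morphism of $f$-sheaves $\sigma:E'\to\mcO_X$ is nonzero. Its cokernel is locally free by Lemma \ref{lem:flat}, so it is zero. We obtain an exact sequence of $f$-sheaves
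\begin{equation}\label{eq:ext}
0\to E\to E'\xrightarrow{\ \sigma\ }\mcO_X\to0,\qquad E\subset T_X.
\end{equation}

Suppose for the moment that \eqref{eq:ext} splits as a sequence of sheaves. Then $h^0(E')=h^0(E)+1$, so the map $f^\sharp-1:H^0(E')\to H^0(E)$ has a nonzero kernel. By (a) this kernel meets $H^0(E)$ trivially. So there is a global derivation $\xi$ of $\mcO_X$ that extends $\delta$ and commutes with $f^*$. The map $1+\varepsilon\xi$ trivializes the deformation of $(X,f)$. The deformation of $L$ is then a class $\beta\in H^1(X,\mcO_X)$ with $f^*\beta=q\beta$, and $\beta=0$ by (b). So the system is $\delta$-trivial.

It remains to split \eqref{eq:ext}. By the trace map, it suffices to split its pullback to $X'$. Let $f'$ be a lift of $f$. Choose a periodic point $x\in X'$ such that $\alpha$ is smooth along the fiber $X_0$ through $x$, this fiber is rationally connected, and $\pi^*E'$ is a subbundle of $\mcT_{X'}$ near $x$. After replacing $f'$ by an iterate and $q$ by the corresponding power, $x$ is fixed. With $\alpha(x)$ as origin, $f'$ induces an isogeny $h$ of $A$.

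\medskip\noindent\emph{The base.}
The field $\ker\delta$ is algebraically closed, so $h$ descends to it along with $A$. Thus $A$ has a global derivation $\xi_A$ extending $\delta$ with $h^\sharp\xi_A=\xi_A$. The bundle $\mcT_A$ is trivial, with space of sections $H^0(T_A)\oplus\CC\xi_A$. By (b), the eigenvalues of $h^\sharp$ on $H^0(T_A)$ have absolute value $q^{-1/2}$.

Consider the morphism of $f'$-sheaves $d\alpha:\pi^*E'\to\alpha^*\mcT_A$. Its cokernel is a globally generated bundle of degree zero, hence trivial. Its image is therefore $U\otimes\mcO_{X'}$ for an $h^\sharp$-stable subspace $U\subset H^0(\mcT_A)$. Since $\sigma$ is onto, $U\not\subset H^0(T_A)$. So $1$ is an eigenvalue of $h^\sharp$ on $U$, and $\xi_A\in U$. Taking the preimage of $\mcO_{X'}\xi_A$ gives an exact sequence of $f'$-sheaves
\[
0\to E_0\to E''\xrightarrow{\ \sigma\ }\mcO_{X'}\to0,
\]
where $E''\subset\pi^*E'$, and $E_0=\ker d\alpha$ consists of vector fields tangent to the fibers of $\alpha$. The class of this sequence in $H^1(X',E_0)$ is fixed by the action of $f'$. It now suffices to show that all eigenvalues of this action have absolute value less than $1$.

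\medskip\noindent\emph{The fiber.}
Let $\lambda$ be an eigenvalue of $f'^\sharp$ on the fiber of $E_0$ at $x$. We show that $|\lambda|\leq1/q$. The variety $X_0$ is simply connected and $H^1(X_0,\mcO)=0$, so $E_0|_{X_0}$ is trivial by Lemma \ref{lem:flat}. Hence there is a vector field $\eta$ on $X_0$ with $\eta(x)\neq0$ and $f'^\sharp\eta=\lambda\eta$. Its integral curve $\varphi:\CC\to X_0$ through $x$ satisfies $f'(\varphi(\lambda t))=\varphi(t)$. The Nevanlinna characteristic $T$ of $\varphi$ with respect to $\pi^*L$ is increasing and unbounded, and
\[
T(\rho)=q\,T(|\lambda|\rho)+O(1).
\]
Thus $|\lambda|<1$, and $T(|\lambda|^{-n}\rho_0)\geq q^n$ for all $n\geq0$ if $\rho_0$ is large. On the other hand, the flow of $\eta$ preserves the class of every line bundle on $X_0$, so it is linear in a projective embedding. This gives $T(\rho)=O(\rho)$, and therefore $|\lambda|^{-1}\geq q$.

\medskip\noindent\emph{The extension class.}
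The group $\pi_1(X')$ is free abelian. So $E_0$ is an iterated extension of unitary flat line bundles $P$. For $P$ nontrivial we have $H^0(P)=H^1(P)=0$, by Hodge theory and the vanishing of the cohomology of a nontrivial character of $\pi_1(X')$. Hence $E_0$ is the direct sum of an iterated extension of copies of $\mcO_{X'}$ and a bundle with $H^0=H^1=0$.

Take the subsheaf generated by global sections, pass to the quotient, and repeat. This filters $E_0$ by $f'$-sheaves whose graded pieces are trivial bundles, except for a last piece with $H^1=0$. Every eigenvalue on $H^1(X',E_0)$ is therefore a product $\lambda\mu$, with $\lambda$ as above and $\mu$ an eigenvalue of $f'^*$ on $H^1(X',\mcO)$. By (b), $|\lambda\mu|\leq q^{-1/2}<1$.
\end{proof}

\section{Auxiliary Finiteness Results}

\begin{lem}\label{lem:units}
Let $K$ be a number field or a function field as in the introduction. Suppose that $f^k$ has S.G.R.\ outside $S$, and let $j\leq k$. Then the critical strata of $f^j$ are defined over an extension $K'/K$ that is unramified outside $S$ and has degree at most $(\#\Sigma(f^j))!$. The critical cross-ratios of $f^j$ lie in $K'$ and are units outside $S$.
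\end{lem}

\begin{proof}
The Galois group permutes the set $\Sigma(f^j)\subset\Sigma(f^k)$. Let $K'$ be the field cut out by this action. If $\tau$ lies in an inertia group at $v\notin S$, then $\red(\tau Z)=\red(Z)$. By \eqref{eq:SGR}, $Z\cap\tau Z$ has the dimension of $Z$, so $\tau Z=Z$. Thus $K'$ is unramified at $v$.

Let $u(Z)/u(Z')$ be a critical cross-ratio. It lies in $K'$, because $u$ is determined up to a scalar by its divisor. The special fiber of the model at $v$ is geometrically integral, so we can scale $u$ to have no vertical zero or pole. By \eqref{eq:SGR}, the reduction of each component of $\dv u$ meets $\red(Z)$ in a set of smaller dimension than $Z$. Some point of $Z$ therefore reduces outside all of them, and $u(Z)$ is a unit. The same holds for $u(Z')$.
\end{proof}

In the next two lemmas $K$ is a number field and $L$ is very ample. If $X'\to X$ is a connected finite \'etale cover over an algebraically closed field, then $\Pic^0X'$ has a canonical polarization. It is pulled back from the Jacobian of the preimage of a general curve section of $X$, and does not depend on the section. Fix a dimension and a degree, and let $\mcA$ be the fine moduli scheme over $\QQ$ of polarized abelian varieties with these invariants and a full level $3$ structure.

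\begin{lem}\label{lem:Albanese}
Fix integers $n$ and $b$. Let $(X,L)$ range over pairs over $K$ such that $X$ has a smooth projective model at each $v\notin S$, and $X_{\overline K}$ has at most $b$ connected \'etale covers of degree $n$. Then only finitely many points of $\mcA(\overline K)$ arise from the varieties $\Pic^0X'$ of these covers.
\end{lem}

\begin{proof}
Enlarge $S$ to contain the places dividing $3\cdot n!$, and let $v\notin S$. By Grothendieck's specialization theorem for the fundamental group, $X'$ extends to an \'etale cover of the model over the integers of the maximal unramified extension of $K_v$. So $\Pic^0X'$, with its polarization and any level $3$ structure, has a model with good reduction over that extension. The residue field of the moduli point is thus unramified outside $S$, and the abelian variety it carries has good reduction outside $S$. The degree of this field is bounded, since the conjugate points come from the other covers and level structures. The Hermite--Minkowski theorem and Faltings' theorem finish the proof.
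\end{proof}

The following lemma extends the theorem of Stout \cite{Stout}.

\begin{lem}\label{lem:twists}
For each $k$, a system over $\overline K$ has only finitely many $K$-forms for which $f^k$ has good reduction outside $S$.
\end{lem}

\begin{proof}
First, an isomorphism $\psi$ over $\overline K_v$ between two such forms extends to their models. Indeed, the models define two metrics on $L$. The logarithm $\phi$ of their ratio is bounded, and $\phi\circ f^k-q^k\phi$ is constant. Hence $\phi$ is constant. After rescaling, $\psi$ identifies the sections of norm at most one of the powers of $L$, and these form the section rings of the models.

Now fix one form, with its finite geometric automorphism group $G$. Enlarge $S$ so that $G$ acts faithfully on the reductions outside $S$. Let $\psi$ be a $\overline K$-isomorphism to another form. If $\tau$ is in an inertia group outside $S$, then $\psi^{-1}\circ\tau(\psi)\in G$ reduces to the identity, so it is the identity. Thus $\psi$ is defined over an extension of degree at most $\#G$ that is unramified outside $S$. All these extensions lie in one finite Galois extension $K'$, and there are finitely many cocycles $\mathrm{Gal}(K'/K)\to G$.
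\end{proof}

\section{Proof of Main Theorem}

The systems of a given type form a bounded family. Indeed, the formula $K_X=f^*K_X+R$ gives $K_X\cdot c_1(L)^{N-1}\leq0$, and $K_X+(N+1)L$ is nef by Mori's cone theorem. So $K_X\cdot c_1(L)^{N-1}$ takes finitely many values. By the theorem of Koll\'ar and Matsusaka \cite{KM}, smooth polarized varieties with this number and $\ell$ fixed form a bounded family.

A line bundle has finitely many roots of given order. We may therefore replace $L$ by a fixed power, and assume that it is very ample without higher cohomology. The systems, embedded by complete linear series, are then parametrized by finitely many quasi-projective $\Qb$-schemes $\mcH$, which are locally closed in Hilbert schemes of graphs. On each of them a projective linear group acts, and the orbits are the geometric isomorphism classes.

\begin{prop}\label{prop:generic}
Let $M\subset\mcH$ be an irreducible closed invariant subvariety. There are a dense invariant open set $M^\circ\subset M$ and an integer $k_M$ such that, for all $k\geq k_M$ and all $K$ and $S$, the systems over $K$ that lie in $M^\circ$ and for which $f^k$ has S.G.R.\ outside $S$ fall into finitely many orbits.
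\end{prop}

\begin{proof}
By Rosenlicht's theorem, a dense invariant open subset of $M$ has a geometric quotient $Q$. Let $\Omega$ be an algebraic closure of $\Qb(Q)$, embedded in $\CC$. Lift the generic point of $Q$ to an $\Omega$-point of $M$, that is, to a system $(X,L,f)$ over $\Omega$. Choose a cover $X'$ as in (c) of Section \ref{s:rigidity}, and a level $3$ structure on $\Pic^0X'$. These descend to $\Omega$ and give a point of $\mcA(\Omega)$. Let $\Omega_0\subset\Omega$ be the field generated over $\Qb$ by this point.

Let $\Gamma\subset\Omega^\times$ be the group generated by the critical cross-ratios of all iterates of $f$. Consider the minimal linear relations
\begin{equation}\label{eq:relation}
c_1\gamma_1+\dots+c_n\gamma_n=0,\qquad c_i\in\Omega_0^\times,\quad\gamma_i\in\Gamma.
\end{equation}
Let $\Gamma_1\subset\Gamma$ be generated by the ratios $\gamma_i/\gamma_1$ taken from all such relations.

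\medskip\noindent\emph{Claim: $\Omega$ is algebraic over $\Omega_0(\Gamma_1)$.}
Suppose not. We construct a nonzero $\Omega_0$-linear derivation $\delta$ of $\Omega$ with $\delta\gamma/\gamma\in\QQ$ for all $\gamma\in\Gamma$. If $\Gamma/\Gamma_1$ is torsion, any nonzero derivation over $\Omega_0(\Gamma_1)$ will do. Otherwise take a nonzero homomorphism $a:\Gamma/\Gamma_1\to\QQ$ and put $\delta\gamma=a(\gamma)\gamma$. This respects every relation \eqref{eq:relation}, so it defines a derivation of the ring $\Omega_0[\Gamma]\subset\Omega$, which extends to $\Omega$.

Extend $\delta$ to $\CC$. It kills $\Omega_0$, so $\Pic^0X'$ and its dual $A$ are defined over $\ker\delta$. By Theorem \ref{thm:rigidity} the system is $\delta$-trivial. The $\CC[\varepsilon]/(\varepsilon^2)$-point of $M$ defined by $\delta$ is then a projective linear translate of the constant point. Its image in $Q$ is constant, so $\delta$ kills $\Qb(Q)$, and hence $\Omega$. This contradiction proves the claim.

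\medskip
Choose finitely many relations \eqref{eq:relation} whose ratios $\rho_1,\dots,\rho_m$ already make $\Omega$ algebraic over $\Omega_0(\rho_1,\dots,\rho_m)$. Choose $k_M$ so that each $\gamma_i$ in these relations is a product of critical cross-ratios of $f^{k_M}$. Spread out all these data over an affine $\Qb$-variety $T$ whose function field is a finite extension of $\Qb(Q)$ in $\Omega$. Only finitely many constructible conditions are involved, so after shrinking $T$ the following hold for all geometric points $t$.
\begin{enumerate}
\item The critical strata of $f^{k_M}$ specialize to those of $f_t^{k_M}$, and each $\gamma_i(t)$ is a product of critical cross-ratios of $f_t^{k_M}$.
\item The cover $X'$ specializes to a connected \'etale cover of $X_t$, and its Picard variety gives a morphism $\mu:T\to\mcA$. Each $c_i(t)$ depends only on $\mu(t)$.
\item No proper nonempty subsum of a chosen relation vanishes at $t$.
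\item The morphism $(\mu,\rho_1,\dots,\rho_m):T\to\mcA_{\Qb}\times\mathbb G_{\mathrm m}^m$ is quasi-finite.
\end{enumerate}
Let $M^\circ$ be the preimage of a dense open subset of $Q$ contained in the image of $T$.

Now fix $k\geq k_M$, $K$ and $S$. A system as in the proposition is isomorphic over $\Qb$ to the fiber at some $t\in T(\Qb)$. The geometric fundamental group is constant along $T$, so Lemma \ref{lem:Albanese} confines $\mu(t)$ to a finite set. By (2), the coefficients $c_i(t)$ lie in a finite set too. By (1), Lemma \ref{lem:units} and the Hermite--Minkowski theorem, the $\gamma_i(t)$ are units outside $S$ in one fixed number field.

The $S$-unit theorem of Evertse and van der Poorten--Schlickewei \cite{Evertse} says that an equation $\sum c_ix_i=0$ with fixed nonzero coefficients has, up to scaling, finitely many solutions in $S$-units with no vanishing proper subsum. By (3), each $\rho_j(t)$ therefore lies in a finite set. By (4), so does $t$.
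\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Apply Proposition \ref{prop:generic} to the components $M$ of each $\mcH$, then to the components of $M\setminus M^\circ$, and so on. By Noetherian induction, finitely many sets $M^\circ$ cover the schemes $\mcH$. Let $k_0$ be the largest of the integers $k_M$. None of these choices involves $K$ or $S$. For $k\geq k_0$, the members of $\Sh_k(N,q,\ell;K,S)$ fall into finitely many geometric isomorphism classes. By Lemma \ref{lem:twists}, each class contributes finitely many $K$-isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Szpiro}]
Run the same construction on the space of endomorphisms of $\PP^N$ of algebraic degree $d$. Here $A$ is a point, so $\Omega_0=\Qb$ and the relations \eqref{eq:relation} have constant coefficients. On each of the finitely many varieties $T$, every coordinate of $M_d^N$ satisfies a nontrivial polynomial equation over $\Qb[\rho_1,\dots,\rho_m]$. When choosing $T$, we may arrange that the leading coefficients vanish nowhere. For $t\in T(\overline K)$, the height $h_M(f_t)$ is then at most a fixed multiple of the sum of the heights of the $\rho_j(t)$, all normalized relative to $K$.

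Suppose that $f$ is conjugate to $f_t$ and that $f^{k_0}$ has S.G.R.\ outside $S$. By Lemma \ref{lem:units}, the $\gamma_i(t)$ are units outside $S$ in an extension $K'$ of bounded degree that is unramified outside $S$. Let $S'$ be the set of places above $S$. By Brownawell and Masser \cite{BM}, a vanishing sum of $n$ such units with no vanishing proper subsum has projective height at most $\binom n2(2g_{K'}+\#S')$ over $K'$. By the Riemann--Hurwitz formula this is $O(g_K+\#S)$, and the theorem follows.
\end{proof}

\end{document}
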